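\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fhat}{\widehat{f}}

\title{A Short Proof of the Optimality of Maximum Likelihood for Log-Concave Density Estimation and Bounded Convex Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

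\begin{abstract}
Kur, Dagan and Rakhlin proved that in dimension $d\ge4$ the log-concave maximum likelihood estimator has squared Hellinger risk $O_d(n^{-2/(d+1)}\log n)$, and that no estimator has worst-case risk below $c\,n^{-2/(d+1)}$, where $c$ is universal. We give a short, self-contained proof of both statements.
For the upper bound, an exact identity involving weighted level sets replaces the truncation of the likelihood used in earlier work. This also removes the factor $\log n$, so the estimator is minimax optimal up to a constant depending only on $d$.
For the lower bound, a first-moment computation with random caps replaces the theory of polytopal approximation of the ball and gives $c=2^{-11}$.
The corresponding theorem on bounded convex regression follows in a few lines from the lemma behind the upper bound.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent samples from a distribution $\PP$ on $\R^d$ with an unknown density $f$, which belongs to the class $\Fcal_d$ of upper semicontinuous log-concave densities. The Maximum Likelihood Estimator (MLE) is
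\[
\fhat\in\operatorname*{argmax}_{g\in\Fcal_d}\ \sum_{i=1}^n\log g(X_i).
\]
Its counterpart in regression is the Least Squares (LS) estimator, which fits a bounded convex function to responses $Y_i=\varphi^*(X_i)+\xi_i$ by minimizing the sum of squared residuals.

When $d\ge4$, the entropy integrals of these two classes diverge, and the classical analysis of \citet{birge1993} does not reach the minimax rate. \citet{kdr} showed that both estimators nevertheless have risk of order $n^{-2/(d+1)}$, with an extra factor $\log n$ for the MLE. Their argument passes to level sets, which are convex, and compares the empirical measure $\PP_n$ with $\PP$ uniformly over convex sets.

For the MLE this passage is delicate, because $\log\fhat=-\infty$ outside the convex hull of the data. It was carried out by \citet{carpenter}, who truncate $\fhat$ from below at a level polynomially small in $n$, restrict it to a high-probability region, renormalize it, and control each of the resulting errors. The truncated logarithm has a range of order $\log n$, and this is the source of the extra factor.

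We use instead the identity
\begin{equation}\label{eq:identity}
\log\Big(1+\frac{\fhat(x)}{f(x)}\Big)=\int_0^\infty\frac{s}{s+f(x)}\,\one\{\fhat(x)>s\}\,\frac{ds}{s}\qquad(f(x)>0).
\end{equation}
By a classical inequality, the squared Hellinger loss is at most $8(\PP_n-\PP)$ applied to the left side. On the right side, the estimator enters only through the convex sets $\{\fhat>s\}$. The weight $s/(s+f)$ is not random, and its mean is $O_d(\sqrt s)$ once $f$ is scaled to have supremum one. A bound on the empirical process over convex sets that is sensitive to the weight therefore makes the integral converge at $s=0$. No truncation is needed, and no logarithm appears.

\section{Main Results}

The squared Hellinger distance between densities is $h^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2=1-\int\sqrt{fg}$. The risk of an estimator $\bar f$ over a class $\Fcal$ is $\Rcal_{h^2}(\bar f,\Fcal)=\sup_{f\in\Fcal}\E\,h^2(\bar f,f)$. We write $\Ccal_d\subset\Fcal_d$ for the uniform densities on convex bodies and $\Kcal_d$ for the convex Borel subsets of $\R^d$. The letter $C$ denotes constants that depend only on $d$ and may differ between occurrences. Throughout,
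\[
\gamma:=\frac{d-1}{d+1},\qquad\text{so that}\qquad n^{\gamma-1}=n^{-\frac2{d+1}}.
\]

For $n\ge d+1$ the MLE almost surely exists and is unique \citep{css}. This is the only result from the literature that we use without proof. For $n\le d$, let $\fhat$ be any density.

\begin{theorem}\label{thm:mle}
For $d\ge4$ and $n\ge1$, the MLE satisfies
\[
\Rcal_{h^2}(\fhat,\Fcal_d)\le C\,n^{-\frac2{d+1}}.
\]
Moreover, for $d\ge2$ and $n\ge1$,
\[
\inf_{\bar f}\Rcal_{h^2}(\bar f,\Fcal_d)\ \ge\ \inf_{\bar f}\Rcal_{h^2}(\bar f,\Ccal_d)\ \ge\ 2^{-11}\,n^{-\frac2{d+1}}.
\]
\end{theorem}

This is Theorem~1 of \citet{kdr} without the factor $\log n$, which those authors expected to be unnecessary. The two parts are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

For regression, let $\Hcal_{d,\Gamma}$ be the class of convex Borel functions $\varphi:\Omega\to[-\Gamma,\Gamma]$, where $\Omega$ is a convex set with $\PP(\Omega)=1$. The noise variables $\xi_i$ are i.i.d., have mean zero, and are independent of the $X_i$.

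\begin{theorem}\label{thm:ls}
Let $d\ge4$, and let $\PP$ have a density bounded above by an integrable log-concave function $p$. For every $\varphi^*\in\Hcal_{d,\Gamma}$, any LS estimator $\widehat\varphi$ over $\Hcal_{d,\Gamma}$ satisfies
\[
\E\|\widehat\varphi-\varphi^*\|_{L_2(\PP)}^2\le C\Big(\int p\Big)^{\gamma}\,\Gamma\Big(\Gamma+\int_0^\infty\Pr(|\xi|>s)^\gamma\,ds\Big)\,n^{-\frac2{d+1}}.
\]
\end{theorem}

\begin{remark}
If the density of $\PP$ is log-concave, take $p$ to be that density. Since $\gamma\ge1/2$, the noise integral is at most $\int_0^\infty\sqrt{\Pr(|\xi|>s)}\,ds$, and we obtain Theorem~2 of \citet{kdr}. A bounded density with bounded support is covered by taking $p$ to be a multiple of the indicator of a ball. We do not treat the results of that paper on total variation and on entropy numbers.
\end{remark}

Both upper bounds rest on the next lemma, whose proof is in Section~\ref{sec:lemma}.

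\begin{lemma}\label{lem:weighted}
Let $d\ge4$, and let $(X_i,W_i)$, $i\le n$, be i.i.d.\ copies of a pair $(X,W)$ with values in $\R^d\times[0,1]$. Suppose that $p$ is an integrable log-concave function such that
\begin{equation}\label{eq:envelope}
\E[W\one_A(X)]\le\int_Ap\qquad\text{for all Borel }A\subset\R^d.
\end{equation}
Put $\nu(A)=\sum_{i=1}^n\big(W_i\one_A(X_i)-\E[W\one_A(X)]\big)$ and $D(W)=n^{-1}\sup_{K\in\Kcal_d}|\nu(K)|$. Then\footnote{The supremum of $\nu$ may be taken over convex hulls of subsamples, and that of $-\nu$ over polytopes with rational vertices, the empty set being allowed in both cases. So $D(W)$ is measurable, jointly with the parameters on which $W$ depends below.}
\[
\E\,D(W)\le C\Big(\int p\Big)^{\gamma}n^{-\frac2{d+1}}.
\]
\end{lemma}

We call a function $p$ satisfying \eqref{eq:envelope} an \emph{envelope} of $W$.

\section{Prior Work}

\paragraph{Upper Bounds for the MLE}
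\citet{kim} found the rate for $d\le3$, up to logarithmic factors. The use of convex level sets goes back to \citet{schuhmacher}. \citet{carpenter} made it quantitative and reached the exponent $2/(d+3)$. \citet{kdr} combined their reduction with a sharp bound over convex sets. \citet{han} independently obtained sharp bounds for processes indexed by sets and treated $s$-concave densities, again up to logarithmic factors. The survey of \citet{samworth} still states the bound with the logarithm, and we know of no earlier proof without it.

What is new in our upper bound is the use of \eqref{eq:identity} together with the weighted form of Lemma~\ref{lem:weighted}. The comparison of $f$ with $(f+\fhat)/2$ is due to \citet{birge1993} and van de Geer; see \citet[Lemmas~4.1 and~4.2]{vdg}. Both \citet{kim} and \citet{carpenter} also need a bound on $\sup\fhat$. We obtain one by comparing the likelihoods of $\fhat$ and the normalized $\fhat^{\,1/2}$, a finite version of the usual first-order conditions for the MLE \citep{dss}.

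\paragraph{Empirical Processes over Convex Sets}
For bounded densities of bounded support, the rate $n^{-2/(d+1)}$ was found up to logarithms by \citet{stute}; see also \citet{dudley1999}. The case $W\equiv1$ of Lemma~\ref{lem:weighted} is Corollary~1 of \citet{kdr}. The chaining step in our proof is the one used there and by \citet{han}, and we claim no novelty for it. Where \citet{kdr} use Euclidean shells and a tail bound for isotropic log-concave densities, we use shells between level sets, for which the one-line Lemma~\ref{lem:sqrt} suffices. Like them, we rely on the entropy bound of \citet{bronshtein}. We include a proof of it so that no step is left to a citation.

\paragraph{Lower Bounds}
\citet{kim} applied Assouad's method to disjoint caps of the ball and obtained a constant exponentially small in $d$. \citet{kdr} made the constant universal by letting the caps overlap. They take the caps from a theorem of \citet{kur} on approximating the ball by polytopes, estimate their volumes asymptotically, and prune them greedily. We keep the overlapping caps, and we choose them at random as in the proof of that theorem. Our observation is that a union bound and two elementary volume comparisons give everything Assouad's method needs.

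\section{Preliminaries and notations}

We write $\PP g=\int g\,d\PP$ and $\PP_ng=n^{-1}\sum_ig(X_i)$. Lebesgue measure is denoted by $\vol$, and the closed Euclidean unit ball by $B_d$. The following standard inequality is our only quantitative use of log-concavity.

\begin{lemma}\label{lem:sqrt}
If $p$ is log-concave and $0<\int p<\infty$, then $a=\sup p$ is finite and $\int\sqrt p\le2^da^{-1/2}\int p$.
\end{lemma}

\begin{proof}
Integrate $\sqrt{p(x)p(y)}\le p\big(\frac{x+y}2\big)$ over $x$, and take the supremum over $y$.
\end{proof}

The next lemma is the bracketing form of Bronshtein's theorem. It is proved in Appendix~\ref{sec:bron}.

\begin{lemma}[\citealp{bronshtein}]\label{lem:bron}
Let $d\ge2$. For each integer $j\ge0$ there is a family $\Acal_j$ of at most $\exp(C2^{j(d-1)})$ Borel sets such that every convex $K\subset[0,1]^d$ satisfies $A\subset K\subset A'$ for some $A,A'\in\Acal_j$ with $\vol(A'\setminus A)\le C4^{-j}$.
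\end{lemma}

\section{Proof of Theorem~\ref{thm:ls}}

Let $\ell_\varphi(x,y)=\varphi(x)^2-2y\varphi(x)$. In this section $\PP$ and $\PP_n$ refer to the pairs $(X,Y)$. We have $\PP(\ell_\varphi-\ell_{\varphi^*})=\|\varphi-\varphi^*\|^2_{L_2(\PP)}$ and $\PP_n(\ell_{\widehat\varphi}-\ell_{\varphi^*})\le0$. Also,
\[
(\ell_\varphi-\ell_{\varphi^*})(x,y)=2\int_{-\Gamma}^{\Gamma}(y-t)\big(\one\{\varphi(x)\le t\}-\one\{\varphi^*(x)\le t\}\big)\,dt.
\]
Write $Y-t=\int_0^\infty(W^+_{s,t}-W^-_{s,t})\,ds$, where $W^\pm_{s,t}=\one\{\pm(Y-t)>s\}$. Since sublevel sets of convex functions are convex,
\[
\|\widehat\varphi-\varphi^*\|^2_{L_2(\PP)}\le(\PP-\PP_n)(\ell_{\widehat\varphi}-\ell_{\varphi^*})\le4\int_{-\Gamma}^\Gamma\int_0^\infty\big(D(W^+_{s,t})+D(W^-_{s,t})\big)\,ds\,dt.
\]
As $|Y-t|\le|\xi|+2\Gamma$, both weights have the envelope $\Pr(|\xi|+2\Gamma>s)\,p$. Take expectations and apply Lemma~\ref{lem:weighted}. The theorem follows because
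\[
\int_0^\infty\Pr(|\xi|+2\Gamma>s)^\gamma\,ds=2\Gamma+\int_0^\infty\Pr(|\xi|>s)^\gamma\,ds.\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:mle}, Upper Bound}\label{sec:upper}

Since $h^2\le1$, we may assume $n\ge d+1$. The MLE commutes with dilations of $\R^d$ and $h$ is invariant under them, so we may also assume $\sup f=1$. Put $M=\sup\fhat$, and recall that $D(1)=\sup_{K\in\Kcal_d}|\PP_n(K)-\PP(K)|$.

\paragraph{Step 1: if $D(1)\le1/4$, then $M\le M_0:=4^{2d+1}$.}
We may assume $M>4$. The convex set $K=\{\fhat>4\}$ has volume at most $1/4$. Hence $\PP(K)\le1/4$ and $\PP_n(K)\le1/2$, which gives
\[
\PP_n\log\fhat\le\tfrac12\log M+\tfrac12\log4.
\]
On the other hand, $\fhat^{\,1/2}/\int\fhat^{\,1/2}$ belongs to $\Fcal_d$, so its likelihood is at most that of $\fhat$. Rearranging this and using Lemma~\ref{lem:sqrt},
\[
\PP_n\log\fhat\ge-2\log\int\fhat^{\,1/2}\ge\log M-d\log4.
\]
The two displays give $M\le4^{2d+1}$.

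\paragraph{Step 2: the basic inequality.}
Let $m=(f+\fhat)/2$. Concavity of the logarithm gives $\PP_n\log(m/f)\ge\frac12\PP_n\log(\fhat/f)\ge0$. The inequality $\log u\le2(\sqrt u-1)$ gives $\PP\log(m/f)\le-2h^2(m,f)$. Finally, $\fhat-f=2(m-f)$ and $m^{1/2}+f^{1/2}\le2(\fhat^{\,1/2}+f^{1/2})$, so $|\fhat^{\,1/2}-f^{1/2}|\le4|m^{1/2}-f^{1/2}|$. Therefore
\begin{equation}\label{eq:basic}
h^2(\fhat,f)\le16\,h^2(m,f)\le8\,(\PP_n-\PP)\log\frac mf=8\,(\PP_n-\PP)\log\Big(1+\frac{\fhat}{f}\Big).
\end{equation}
All terms are finite, since $0\le\PP\log(1+\fhat/f)\le\int\fhat=1$.

\paragraph{Step 3: weighted level sets.}
Let $W_s=s/(s+f(X))$. The sets $\{\fhat>s\}$ are convex, and they are empty for $s\ge M$. By \eqref{eq:identity} and \eqref{eq:basic}, the loss is at most $8\int_0^MD(W_s)\,ds/s$. If $D(1)\le1/4$, then $M\le M_0$ by Step~1. Otherwise $h^2\le1\le4D(1)$. In both cases,
\begin{equation}\label{eq:master}
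h^2(\fhat,f)\le4D(1)+8\int_0^{M_0}D(W_s)\,\frac{ds}s.
\end{equation}
The weight $1$ has the envelope $f$. Since $sf/(s+f)\le\sqrt{sf}$, the weight $W_s$ has the log-concave envelope $\sqrt{sf}$, whose integral is at most $2^d\sqrt s$ by Lemma~\ref{lem:sqrt}. Taking expectations in \eqref{eq:master} and applying Lemma~\ref{lem:weighted},
\[
\E\,h^2(\fhat,f)\le C\,n^{-\frac2{d+1}}\Big(1+\int_0^{M_0}s^{\gamma/2-1}\,ds\Big)\le C\,n^{-\frac2{d+1}}.\tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:weighted}}\label{sec:lemma}

Put $\lambda=n\int p$. We must show that $\E\sup_{K\in\Kcal_d}|\nu(K)|\le C\lambda^\gamma$. The expectation is at most $2n\E W\le2\lambda$, which settles the case $\lambda\le1$.

\paragraph{Step 1: $p$ is a multiple of the indicator of a parallelepiped.}
After an affine change of variables, $p=(\lambda/n)\one_{[0,1]^d}$, and it suffices to consider $K\subset[0,1]^d$. Let $\lambda>1$, and let $J$ be the largest integer with $2^{J(d+1)}\le\lambda$. Bracket $K$ by sets $A\subset K\subset A'$ from $\Acal_J$, as in Lemma~\ref{lem:bron}. Since $W\ge0$,
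\[
\nu(A)-C\lambda4^{-J}\le\nu(K)\le\nu(A')+C\lambda4^{-J}.
\]
Let $A_J$ be either of $A,A'$. For $0\le j<J$ choose $A_j\in\Acal_j$ with $\vol(A_j\triangle K)\le C4^{-j}$, and put $A_{-1}=\emptyset$ and $\Acal_{-1}=\{\emptyset\}$. Telescoping along this sequence gives
\begin{equation}\label{eq:chain}
\sup_K|\nu(K)|\le C\lambda4^{-J}+\sum_{j=0}^J\Delta_j,
\end{equation}
where $\Delta_j$ is the maximum of $|\nu(S)-\nu(T)|$ over pairs $(S,T)\in\Acal_j\times\Acal_{j-1}$ with $\vol(S\triangle T)\le C4^{-j}$.

For such a pair, $V=W(\one_S-\one_T)(X)$ satisfies $|V|\le1$ and $n\E V^2\le C\lambda4^{-j}$. As $e^u\le1+u+u^2$ for $|u|\le1$, we get
\[
\E\,e^{\pm\theta(\nu(S)-\nu(T))}\le\exp(C\theta^2\lambda4^{-j})\qquad(0<\theta\le1).
\]
Sum over both signs and the at most $\exp(C2^{j(d-1)})$ pairs, and apply Jensen's inequality. With $\theta=(2^{j(d+1)}/\lambda)^{1/2}\le1$, this gives
\[
\E\Delta_j\le C\big(2^{j(d-1)}/\theta+\theta\lambda4^{-j}\big)\le C\sqrt\lambda\;2^{j(d-3)/2}.
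\]
Because $d\ge4$, these bounds increase geometrically. So the right side of \eqref{eq:chain} has expectation at most $C\lambda4^{-J}+C\sqrt\lambda\,2^{J(d-3)/2}\le C\lambda^\gamma$.

\paragraph{Step 2: general $p$.}
A convex set $L$ of finite positive volume lies in a parallelepiped of volume at most $2^dd!\vol(L)$. Indeed, let $v_0,\dots,v_d$ span a simplex of maximal volume in the closure of $L$. If $x=v_0+\sum_ic_i(v_i-v_0)$ lies in $L$, then replacing $v_i$ by $x$ multiplies the volume by $|c_i|$, so $|c_i|\le1$ for all $i$.

Let $a=\sup p$, and partition $\{p>0\}$ into the shells $S_k=\{a4^{-k-1}<p\le a4^{-k}\}$, $k\ge0$. Shells of volume zero carry no weight and can be ignored. By Markov's inequality for $\sqrt p$ and Lemma~\ref{lem:sqrt}, the convex set $\{p>a4^{-k-1}\}$ has volume at most $2^{d+k+1}a^{-1}\int p$. So $S_k$ lies in a parallelepiped $Q_k$ of volume at most $C2^ka^{-1}\int p$. The weight $W\one_{S_k}(X)$ then has the envelope $a4^{-k}\one_{Q_k}$, whose integral is at most $C2^{-k}\int p$. By Step~1,
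\[
\E\sup_K|\nu(K)|\le\sum_{k\ge0}\E\sup_K|\nu(K\cap S_k)|\le C\sum_{k\ge0}(2^{-k}\lambda)^\gamma\le C\lambda^\gamma.\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:mle}, Lower Bound}\label{sec:lower}

Let $\mu$ be the uniform probability measure on $B_d$. For a unit vector $u$, consider the cap $H(u)=\{x\in B_d:\langle x,u\rangle>1-\eta\}$, where the height $\eta\in(0,1)$ is chosen so that $\mu(H(u))=v:=1/(4n)$. Let $\sigma\in(0,1/2)$ be the fraction of the unit sphere that lies in $H(u)$.

\paragraph{Step 1: two volume comparisons.}
We claim that
\begin{equation}\label{eq:caps}
\eta\sigma\le v\le\sigma\qquad\text{and}\qquad\eta\ge\tfrac1{16}\,n^{-\frac2{d+1}}.
\end{equation}
Let $b$ be the $\mu$-measure per unit height of a cone over the flat base of the cap. The sector spanned by the cap has measure $\sigma$, and it consists of the cap and the cone with apex $0$. Thus $\sigma=v+(1-\eta)b\ge v$. The cap contains the cone with apex $u$, so $\eta b\le v$, and hence $\eta\sigma\le\eta v+(1-\eta)v=v$.

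Next, a point $(1-z)u+y$ of the cap, with $y\perp u$, has $0\le z\le\eta$ and $\|y\|^2\le2\eta$. So the cap lies in an ellipsoid centered at $u$, with one semi-axis $2\eta$ and $d-1$ semi-axes $2\sqrt\eta$. This gives $v\le2^d\eta^{(d+1)/2}\le(4\eta)^{(d+1)/2}$, which implies the last inequality in \eqref{eq:caps}.

\paragraph{Step 2: random caps.}
Let $N=\lfloor1/(2\sigma)\rfloor\ge1/(4\sigma)$, and let $u_1,\dots,u_N$ be independent uniform unit vectors. Define the disjoint sets $E_i=H(u_i)\setminus\bigcup_{j\ne i}H(u_j)$. A fixed $x\in B_d$ lies in $H(u_j)$ with probability at most $\sigma$, because $x\in H(u_j)$ implies $x/\|x\|\in H(u_j)$. Conditioning on $u_i$ and using a union bound, $\E\mu(E_i)\ge v(1-N\sigma)\ge v/2$. We can therefore fix $u_1,\dots,u_N$ with
\begin{equation}\label{eq:private}
\sum_{i=1}^N\mu(E_i)\ge\frac{Nv}2\ge\frac v{8\sigma}\ge\frac\eta8.
\end{equation}

\paragraph{Step 3: Assouad's method.}
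For $\alpha\in\{0,1\}^N$, let $f_\alpha$ be the uniform density on the convex body $K_\alpha=B_d\setminus\bigcup_{i:\alpha_i=0}H(u_i)$. Note that $\mu(K_\alpha)\ge1-Nv\ge1/2$. Given an estimator $\bar f$, put $L_i(\alpha)=\frac12\int_{E_i}(\bar f^{1/2}-f_\alpha^{1/2})^2$, so that $h^2(\bar f,f_\alpha)\ge\sum_iL_i(\alpha)$.

Let $\alpha$ and $\beta$ differ only in coordinate $i$, with $\alpha_i=0$ and $\beta_i=1$. On $E_i$ we have $f_\alpha=0$ and $f_\beta\ge1/\vol(B_d)$. Hence, for every sample,
\[
L_i(\alpha)+L_i(\beta)\ge\tfrac14\int_{E_i}\big(f_\alpha^{1/2}-f_\beta^{1/2}\big)^2\ge\tfrac14\mu(E_i).
\]
Moreover, $K_\alpha\subset K_\beta$ and $\mu(K_\beta\setminus K_\alpha)\le v$, so
\[
\int\min\big(f_\alpha^{\otimes n},f_\beta^{\otimes n}\big)=\Big(\frac{\mu(K_\alpha)}{\mu(K_\beta)}\Big)^n\ge(1-2v)^n\ge\frac12.
\]
It follows that $\E_\alpha L_i(\alpha)+\E_\beta L_i(\beta)\ge\mu(E_i)/8$. Average over such pairs, sum over $i$, and use \eqref{eq:private} and \eqref{eq:caps}:
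\[
\Rcal_{h^2}(\bar f,\Ccal_d)\ge2^{-N}\sum_\alpha\sum_{i=1}^N\E_\alpha L_i(\alpha)\ge\frac1{16}\sum_{i=1}^N\mu(E_i)\ge\frac\eta{128}\ge2^{-11}n^{-\frac2{d+1}}.\tag*{\qed}
\]

\appendix
\section{Supplementary: Proof of Lemma~\ref{lem:bron}}\label{sec:bron}

The argument combines two classical ideas. A convex set can be described as seen from an enclosing surface \citep{dudley1974,bronshtein}, and a smooth function can be encoded by its rounded values on a grid \citep{kt}.

Let $m=2^j$, and let $\Sigma$ be the boundary of $[-1,2]^d$. For nonempty convex $K\subset[0,1]^d$, put $F_K(x)=\dist(x,K)^2$. This function is convex, and $F_K-\|\cdot\|^2$ is concave as an infimum of affine functions. Consequently,
\begin{equation}\label{eq:second}
0\le F_K(x+y)-2F_K(x)+F_K(x-y)\le2\|y\|^2.
\end{equation}
The \emph{code} of $K$ is the list of integers $\lfloor m^2F_K(x)\rfloor$ for $x\in\Sigma\cap m^{-1}\mathbb Z^d$.

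\paragraph{Counting codes.}
The grid points are covered by at most $Cm^{d-2}$ axis-parallel rows of $3m+1$ consecutive points. In each row, the first two entries have at most $Cm^2$ possible values each. By \eqref{eq:second}, the second differences of the entries lie in $\{-1,\dots,3\}$, so each later entry has at most five possible values given its predecessors. A row thus has at most $e^{Cm}$ possible lists, and there are at most $\exp(Cm^{d-1})$ codes.

\paragraph{Sets with the same code are close.}
Suppose that $K$ and $L$ have the same code. Then $G=F_K-F_L$ is at most $m^{-2}$ at the grid points, and $G+\|\cdot\|^2$ is convex. Any $u\in\Sigma$ is the mean of a random vertex $V$ of a grid cell of $\Sigma$ that contains $u$. By Jensen's inequality,
\[
G(u)\le\E\,G(V)+\E\|V-u\|^2\le r:=d\,m^{-2}.
\]
Since $\dist(u,K)\ge1$, it follows that $\dist(u,K)\le\dist(u,L)+r$ on $\Sigma$.

Let $x\in L$ lie outside the closure $\overline K$, and let $y$ be its nearest point in $\overline K$. Continue the ray from $y$ through $x$ until it meets $\Sigma$ at $u$. The nearest point to $u$ in $\overline K$ is again $y$, so
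\[
\dist(x,K)+\|u-x\|=\dist(u,K)\le\dist(u,L)+r\le\|u-x\|+r.
\]
Thus every point of $L$ is within distance $r$ of $K$. By symmetry, every point of $K$ is within distance $r$ of $L$.

\paragraph{Brackets.}
For each code that occurs, choose a compact convex $L$ with that code, and set
\[
A'=L+[-r,r]^d,\qquad A=\{x:x+[-2r,2r]^d\subset L\}.
\]
If $K$ has the same code, then $K\subset A'$. If $x\notin K$, separation gives a unit vector $w$ with $\dist(x+2rw,K)\ge2r$. Then $x+2rw\notin L$, so $x\notin A$. Hence $A\subset K$.

Each of $A'$ and $A$ is obtained from $L$ in $d$ steps, by adding or eroding a segment parallel to a coordinate axis. Every step preserves convexity and changes the length of each chord in its direction by at most $4r$. All the sets stay inside $[-d,d+1]^d$, so Fubini's theorem gives $\vol(A'\setminus A)\le Cr\le C4^{-j}$. Take $\Acal_j$ to consist of all these sets $A,A'$ together with $\emptyset$. \qed

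\begin{thebibliography}{99}

\bibitem[Birg\'e and Massart(1993)]{birge1993}
L.~Birg\'e and P.~Massart.
Rates of convergence for minimum contrast estimators.
\emph{Probab. Theory Related Fields}, 97:113--150, 1993.

\bibitem[Bronshtein(1976)]{bronshtein}
E.~M. Bronshtein.
$\varepsilon$-entropy of convex sets and functions.
\emph{Siberian Math. J.}, 17:393--398, 1976.

\bibitem[Carpenter et~al.(2018)]{carpenter}
T.~Carpenter, I.~Diakonikolas, A.~Sidiropoulos, and A.~Stewart.
Near-optimal sample complexity bounds for maximum likelihood estimation of multivariate log-concave densities.
In \emph{Conference on Learning Theory}, pages 1234--1262, 2018.

\bibitem[Cule et~al.(2010)]{css}
M.~Cule, R.~Samworth, and M.~Stewart.
Maximum likelihood estimation of a multi-dimensional log-concave density.
\emph{J. Roy. Statist. Soc. Ser. B}, 72:545--607, 2010.

\bibitem[Dudley(1974)]{dudley1974}
R.~M. Dudley.
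Metric entropy of some classes of sets with differentiable boundaries.
\emph{J. Approx. Theory}, 10:227--236, 1974.

\bibitem[Dudley(1999)]{dudley1999}
R.~M. Dudley.
\emph{Uniform Central Limit Theorems}.
Cambridge University Press, 1999.

\bibitem[D\"umbgen et~al.(2011)]{dss}
L.~D\"umbgen, R.~Samworth, and D.~Schuhmacher.
Approximation by log-concave distributions, with applications to regression.
\emph{Ann. Statist.}, 39:702--730, 2011.

\bibitem[Han(2019)]{han}
Q.~Han.
Set structured global empirical risk minimizers are rate optimal in general dimensions.
arXiv:1905.12823, 2019.

\bibitem[Kim and Samworth(2016)]{kim}
A.~K.~H. Kim and R.~J. Samworth.
Global rates of convergence in log-concave density estimation.
\emph{Ann. Statist.}, 44:2756--2779, 2016.

\bibitem[Kolmogorov and Tikhomirov(1959)]{kt}
A.~N. Kolmogorov and V.~M. Tikhomirov.
$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces.
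\emph{Uspekhi Mat. Nauk}, 14(2):3--86, 1959.

\bibitem[Kur(2017)]{kur}
G.~Kur.
Approximation of the Euclidean ball by polytopes with a restricted number of facets.
arXiv:1705.00210, 2017.

\bibitem[Kur et~al.(2019)]{kdr}
G.~Kur, Y.~Dagan, and A.~Rakhlin.
Optimality of maximum likelihood for log-concave density estimation and bounded convex regression.
arXiv:1903.05315, 2019.

\bibitem[Samworth(2025)]{samworth}
R.~J. Samworth.
Nonparametric inference under shape constraints: past, present and future.
arXiv:2509.26040, 2025.

\bibitem[Schuhmacher and D\"umbgen(2010)]{schuhmacher}
D.~Schuhmacher and L.~D\"umbgen.
Consistency of multivariate log-concave density estimators.
\emph{Statist. Probab. Lett.}, 80:376--380, 2010.

\bibitem[Stute(1977)]{stute}
W.~Stute.
Convergence rates for the isotrope discrepancy.
\emph{Ann. Probab.}, 5:707--723, 1977.

\bibitem[van de Geer(2000)]{vdg}
S.~van de Geer.
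\emph{Empirical Processes in M-Estimation}.
Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
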